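\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lap}{\triangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title[A short proof of the Chen--He theorem]
{A short proof of the Chen--He theorem on the complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and He showed that the complex Monge--Amp\`ere equation on a compact
K\"ahler manifold has a classical solution in $W^{3,p}$ when its right hand
side lies in $W^{1,p}$, $p>2n$. We give a short proof. A pointwise computation
shows that $\log(n+\lap\phi)+\phi^2/2$ is a subsolution of a linear equation in
divergence form whose right hand side contains no derivative of $\phi$. The
bound for $\lap\phi$ is then a case of the weak maximum principle, and needs no
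gradient estimate, Moser iteration or interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact connected K\"ahler manifold of complex
dimension $n$, and integrals over $M$ refer to its volume measure, scaled to
have mass one. A K\"ahler potential is a real function $\phi$ for which
$g_\phi=(g_{i\bar j}+\phi_{i\bar j})$ is positive. For a real function $v$ put
\[
\lap v=g^{i\bar j}v_{i\bar j},\quad \lap_\phi v=g_\phi^{i\bar j}v_{i\bar j},\quad
|\nabla v|^2=g^{i\bar j}v_iv_{\bar j},\quad
|\nabla v|_\phi^2=g_\phi^{i\bar j}v_iv_{\bar j}.
\]
The underlying Riemannian metric is normalized accordingly, so that
$\lap=\dv\nabla$. We look for a K\"ahler potential solving
\begin{equation}\label{MA}
\det(g_{i\bar j}+\phi_{i\bar j})=e^F\det(g_{i\bar j}),
\qquad\text{where }\int_Me^F=1 .
\end{equation}
By Yau's solution of the Calabi conjecture \cite{Yau}, there is a smooth
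solution whenever $F$ is smooth. His bound for $\lap\phi$, like that of Aubin
\cite{Aubin}, involves two derivatives of $F$. With the scalar curvature
equation in mind, Chen and He \cite{CH} showed that one derivative is enough.

\begin{theo}[Chen--He]\label{T}
Suppose that $2n<p<\infty$, $F\in W^{1,p}(M)$ and $\int_Me^F=1$. Then
\eqref{MA} has a unique classical solution $\phi$ with $g_\phi>0$ and
$\int_M\phi=0$. It lies in $W^{3,p}(M)$, and
\begin{equation}\label{E-main}
\|\phi\|_{W^{3,p}}\leq C,\qquad C^{-1}g\leq g_\phi\leq Cg,
\end{equation}
where $C$ depends only on $M,g,p$ and an upper bound for $\|F\|_{W^{1,p}}$.
\end{theo}

The purpose of this note is to give a short proof. The main step is the
following {\it a priori} estimate.

\begin{theo}\label{T-lap}
Let $2n<p<\infty$. Every smooth solution of \eqref{MA} with $\int_M\phi=0$
satisfies
\[
|\phi|\leq C,\qquad 0<n+\lap\phi\leq C,
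\]
with $C$ as in Theorem \ref{T}.
\end{theo}

In \cite{CH} the bound for $\lap\phi$ comes from Moser iteration on
$e^{-A\phi}(n+\lap\phi)$. Integrating $\lap F$ by parts creates a term
$\langle\nabla\phi,\nabla F\rangle$, and most of the work goes into controlling
it. Chen and He do so with a gradient estimate, which takes a longer
computation and a second iteration. Chu \cite{Chu}, whose argument also covers
some Hermitian manifolds, showed that the gradient estimate can be avoided. He
carries this term through the iteration, proves a separate $L^{p/2}$ bound for
$\lap\phi$, and closes the estimates with the Calder\'on--Zygmund and
Gagliardo--Nirenberg inequalities. He then quotes the $C^{2,\alpha}$ theorem of
\cite{TWWY}. Guo, Phong and Sturm \cite{GPS} obtain the gradient and Laplacian
estimates, also in degenerating classes, from bounds for the Green's function
of $g_\phi$, which rest on auxiliary Monge--Amp\`ere equations.

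Recently Li, Wang and Zheng \cite{LWZ} proved a $C^{2,\alpha}$ estimate for
$F\in C^\alpha$, from which Theorem \ref{T} also follows. Their proof uses a
gradient estimate, the integral method of \cite{CH}, Green's functions and a
parabolic flow. Seyyedali \cite{Sey} gave another proof, which compares
solutions of the flow at a sequence of scales; see his paper also for the work
of Miao and Shen on Dini continuous $F$.

Our observation is that the term $\langle\nabla\phi,\nabla F\rangle$ can be
removed pointwise, before anything is integrated. For
$w=\log(n+\lap\phi)+\phi^2/2$, with a suitable additive constant in $\phi$, we
show that
\begin{equation}\label{E-key}
\dv(a\nabla w)\geq\dv(\rho\nabla F)-C(1+|\nabla F|^2),
\end{equation}
where $\rho$ is bounded and $a$ has a positive lower bound. This is a linear
inequality for $w$, and the weak maximum principle bounds $w$ at once. The same
principle gives the bound for $|\phi|$. To pass to $W^{3,p}$ we need only some
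modulus of continuity for $g_\phi$, and we get one from a telescoping sum, so
no nonlinear regularity theorem has to be quoted. Besides Yau's existence
theorem and his second order identity, we use only the Sobolev inequalities and
linear theory from \cite{GT}.

Several ingredients are borrowed. Chen and He introduced the coefficients
$(n+\lap\phi)g_\phi^{i\bar j}\geq g^{i\bar j}$, and noticed that on a closed
manifold they need no upper bound. Convex functions of $\phi$ are familiar
weights: they serve for gradient estimates in \cite{Blocki09,PS} and
\cite[Section 3]{CH}, and to absorb torsion in \cite{Chu}. Lemma \ref{L-max} is
the maximum principle of Stampacchia \cite{St}, with the classical proof by De
Giorgi's truncation (see also \cite[Chapter 2]{LU}). Lemma \ref{L-cont} is a
shortened form of the Evans--Krylov argument \cite{Evans,Krylov}. It uses the
divergence structure as B\l ocki \cite{Blocki00} does, and integrates over all
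directions, an idea found in Caffarelli--Silvestre \cite{CS}.

When $n=1$, \eqref{MA} is the Poisson equation $\lap\phi=e^F-1$ and both
theorems are standard. From now on $n\geq2$ and $2n<p<\infty$. The letters $C$
and $c$ stand for positive constants depending only on the data of the
statement being proved.

\section{The weak maximum principle}

We include the proof of the following lemma to show that no upper bound for
$a$ enters.

\begin{lemma}\label{L-max}
Let $a$ be a field of symmetric endomorphisms of $TM$ with $a\geq\theta I$ for
a constant $\theta>0$. Let $X$ be a vector field and $w,h$ functions. Assume
that all are smooth and that
\[
\dv(a\nabla w)\geq\dv X-h,\qquad
\|w_+\|_{L^1}+\|X\|_{L^p}+\|h\|_{L^{p/2}}\leq K .
\]
Then $\max_Mw\leq C(K,\theta,p,M,g)$.
\end{lemma}

\begin{proof}
Put $q=\frac{2n}{n-1}$ and $\delta=\frac1{2n}-\frac1p>0$. For $k\geq2K$ let
$v=(w-k)_+$, and let $\mu(k)$ be the measure of $\{w>k\}$. Since
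$\mu(k)\leq\frac12$, the Sobolev--Poincar\'e inequality gives
$\|v\|_{L^q}\leq C\|\nabla v\|_{L^2}$. Multiply the differential inequality by
$v$, integrate by parts and use H\"older's inequality:
\begin{align*}
\theta\|\nabla v\|_{L^2}^2&\leq\int_M\big(\langle X,\nabla v\rangle+hv\big)\\
&\leq K\mu(k)^{\frac12-\frac1p}
\big(\|\nabla v\|_{L^2}+\mu(k)^{\delta}\|v\|_{L^q}\big).
\end{align*}
Thus $\|v\|_{L^q}\leq C\|\nabla v\|_{L^2}\leq C\mu(k)^{\frac12-\frac1p}$, and
\[
y(k):=\int_M(w-k)_+\leq\mu(k)^{\frac12+\frac1{2n}}\|v\|_{L^q}
\leq C\mu(k)^{1+\delta}.
\]
The function $y$ is Lipschitz, with $y'=-\mu$ almost everywhere, and it is
positive for $k<\max w$. Hence $(y^{\delta/(1+\delta)})'\leq-c$ almost
everywhere on $2K<k<\max w$. As $y(2K)\leq K$, this interval has length at most
$c^{-1}K^{\delta/(1+\delta)}$.
\end{proof}

\section{Estimates of $\phi$ and $\lap\phi$}

Let $\phi$ be a smooth solution of \eqref{MA}. Write
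$g_\phi=g(G\,\cdot,\cdot)$, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues
of $g_\phi$ with respect to $g$, and set
\[
S=\sum_i\lambda_i=n+\lap\phi,\qquad T=\sum_i\lambda_i^{-1}=n-\lap_\phi\phi .
\]
Since $\lambda_i\leq S$ and $\lambda_i=e^F\prod_{j\neq i}\lambda_j^{-1}$, we
have
\begin{equation}\label{E-alg}
SG^{-1}\geq I,\qquad S\leq ne^FT^{n-1}.
\end{equation}
The metric $g_\phi$ is K\"ahler, so $\lap_\phi$ is its Laplace--Beltrami
operator. Its volume density is $e^F$, and therefore
\begin{equation}\label{E-div}
e^F\lap_\phi v=\dv(e^FG^{-1}\nabla v).
\end{equation}

We also recall the Aubin--Yau inequality. If $-\kappa\leq0$ is a lower bound
for the bisectional curvature of $g$, then
\begin{equation}\label{E-AY}
\lap_\phi\log S\geq\frac{\lap F}{S}-\kappa T .
\end{equation}
Indeed, in a $g$-unitary frame diagonalizing $g_\phi$, Yau's identity
\cite[Section 2]{Yau} reads
\[
\lap_\phi S=\lap F+\sum_{i,j,k}\frac{|\phi_{i\bar jk}|^2}{\lambda_i\lambda_j}
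+\sum_{i<k}R_{i\bar ik\bar k}\frac{(\lambda_i-\lambda_k)^2}{\lambda_i\lambda_k}.
\]
The first sum is at least $|\nabla S|_\phi^2/S$, by the Cauchy--Schwarz
inequality applied to $S_i=\sum_j\phi_{i\bar jj}$. The second is at least
$-\kappa ST$.

\begin{proof}[Proof of Theorem \ref{T-lap}]
By the Sobolev embedding, $|F|\leq C$.

We first recover Yau's bound for $\phi$. For $0\leq t\leq1$ let $f_t$ be the
volume density of $g_{t\phi}$ and let $G_t=(1-t)I+tG$. Integrating
$\frac{d}{dt}f_t=f_t\lap_{t\phi}\phi$ and using \eqref{E-div} for $g_{t\phi}$,
we get
\[
\dv(a_0\nabla\phi)=e^F-1,\qquad a_0=\int_0^1f_tG_t^{-1}\,dt .
\]
The eigenvalues of $f_tG_t^{-1}$ are
$\prod_{j\neq i}(1-t+t\lambda_j)\geq(1-t)^{n-1}$, so $a_0\geq I/n$. Testing
with $\phi$ and using the Poincar\'e inequality gives $\|\phi\|_{L^2}\leq C$.
Lemma \ref{L-max}, applied to $\pm\phi$ with $X=0$, now gives $|\phi|\leq C$.

To bound $S$, subtract a constant from $\phi$ so that
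$-C_0\leq\phi\leq-\kappa-1$, with $C_0$ under control. Define
\[
w=\log S+\tfrac12\phi^2,\qquad\rho=e^{F+\phi^2/2},\qquad
a=\rho SG^{-1}=e^{F+w}G^{-1}.
\]
Then $c\leq\rho\leq C$, and $a\geq cI$ by \eqref{E-alg}. Again by
\eqref{E-alg},
\[
\lap_\phi\big(\tfrac12\phi^2\big)=\phi\,(n-T)+|\nabla\phi|_\phi^2
\geq(\kappa+1)T-nC_0+\frac{|\nabla\phi|^2}{S}.
\]
Adding \eqref{E-AY} and multiplying by $S$, we find
\[
S\lap_\phi w\geq\lap F+|\nabla\phi|^2+S(T-nC_0).
\]
The last term is at least $-C$, because \eqref{E-alg} bounds $S$ wherever
$T\leq nC_0$. So \eqref{E-div}, with $v=e^w$, gives
\begin{align*}
\dv(a\nabla w)&=e^F\lap_\phi e^w\geq\rho S\lap_\phi w
\geq\rho\big(\lap F+|\nabla\phi|^2-C\big)\\
&=\dv(\rho\nabla F)+\rho\big(|\nabla\phi|^2
-\phi\langle\nabla\phi,\nabla F\rangle-|\nabla F|^2-C\big).
\end{align*}
Here $\nabla\phi$ drops out, since
\[
|\nabla\phi|^2-\phi\langle\nabla\phi,\nabla F\rangle
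\geq-\tfrac14C_0^2|\nabla F|^2 .
\]
This proves \eqref{E-key}. Finally $w_+\leq S+C_0^2/2$ and $\int_MS=n$. Lemma
\ref{L-max} therefore applies with $X=\rho\nabla F$ and $h=C(1+|\nabla F|^2)$,
and we conclude that $S\leq e^w\leq C$.
\end{proof}

\section{Continuity of the metric and solution of the equation}

Let $\alpha=1-2n/p$. We use two linear estimates on Euclidean balls in
$\C^n=\mathbb{R}^{2n}$. In both, $v$ is a smooth function and $b=(b^{kl})$ is a
smooth real symmetric matrix whose eigenvalues lie between two positive
constants. The constant $C$ depends on these two constants and on $n,p$.

The first is the weak Harnack inequality \cite[Theorem 8.18]{GT}. If $r\leq1$,
$v\geq0$ and $\dv(b\,Dv)\leq\dv Y+h$ on $B_{4r}$, then
\begin{equation}\label{E-H}
\frac1{|B_r|}\int_{B_r}v\leq C\Big(\inf_{B_r}v
+r^\alpha\big(\|Y\|_{L^p(B_{4r})}+\|h\|_{L^{p/2}(B_{4r})}\big)\Big).
\end{equation}
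The second is the interior $L^p$ estimate \cite[Theorem 9.11]{GT}. For $r<R$,
\begin{equation}\label{E-Lp}
\|v\|_{W^{2,p}(B_r)}\leq
C\big(\|v\|_{L^p(B_R)}+\|b^{kl}D_kD_lv\|_{L^p(B_R)}\big),
\end{equation}
where $C$ depends also on $r,R$ and a modulus of continuity of $b$ on $B_R$.

\begin{lemma}\label{L-cont}
Let $u$ be a smooth real function on $B_2(0)\subset\C^n$, and put
$H=(u_{i\bar j})$, $f=\det H$. Suppose that
$\Lambda^{-1}I\leq H\leq\Lambda I$ and $\|Df\|_{L^p}\leq\Lambda$. Then for
every $x_0\in B_1(0)$ and every integer $N\geq1$,
\[
\osc_{B_{4^{-N}}(x_0)}H\leq\frac{C(n,p,\Lambda)}{N}.
\]
\end{lemma}

\begin{proof}
All balls in the proof are centered at $x_0$, and $r\leq\frac14$. For a unit
vector $\xi\in\C^n$ let
\[
u_{\xi\bar\xi}=u_{i\bar j}\xi^i\bar\xi^j,\qquad
m_\xi(r)=\sup_{B_r}u_{\xi\bar\xi},\qquad m(r)=\int m_\xi(r)\,d\sigma(\xi),
\]
where $\sigma$ is the rotation invariant probability measure on the unit
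sphere.

The operator $L=fu^{i\bar j}\partial_i\partial_{\bar j}$ is uniformly elliptic,
and it has divergence form by \eqref{E-div} for the Euclidean background.
Differentiating $\log\det H=\log f$ twice and using the concavity of
$\log\det$, we get
\[
Lu_{\xi\bar\xi}\geq f\,(\log f)_{\xi\bar\xi}=f_{\xi\bar\xi}-|f_\xi|^2/f .
\]
Here $f_{\xi\bar\xi}$ is the divergence of a vector field of length at most
$|Df|$. Hence \eqref{E-H} applies to $m_\xi(4r)-u_{\xi\bar\xi}$, uniformly in
$\xi$. Integrating the result in $\xi$, we see that the function
$E(y)=\int\big(m_\xi(4r)-u_{\xi\bar\xi}(y)\big)\,d\sigma$ satisfies
\begin{equation}\label{E-mean}
\frac1{|B_r|}\int_{B_r}E\leq C\big(m(4r)-m(r)+r^\alpha\big).
\end{equation}

Next, the Gaussian integral
$\int_{\C^n}\exp(-H_{i\bar j}\zeta^i\bar\zeta^j)\,d\zeta=\pi^n/\det H$, written
in polar coordinates, says that
\[
\int(u_{\xi\bar\xi})^{-n}\,d\sigma=\frac1f .
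\]
Let $x,y\in B_r$ and $d(\xi)=u_{\xi\bar\xi}(y)^{-n}-u_{\xi\bar\xi}(x)^{-n}$. By
this identity and Morrey's inequality for $f$, we have
$|\int d(\xi)\,d\sigma|\leq Cr^\alpha$. The function $t^{-n}$ is decreasing and
bi-Lipschitz on $[\Lambda^{-1},\Lambda]$, so
\[
|u_{\xi\bar\xi}(x)-u_{\xi\bar\xi}(y)|\leq C|d|=C(2d_+-d),\qquad
d_+\leq C\big(m_\xi(4r)-u_{\xi\bar\xi}(y)\big).
\]
Since $A\mapsto\int|A_{i\bar j}\xi^i\bar\xi^j|\,d\sigma$ is a norm on Hermitian
matrices, integration in $\xi$ gives
\[
|H(x)-H(y)|\leq C\big(E(y)+r^\alpha\big).
\]
The right side does not involve $x$, so twice its value bounds $\osc_{B_r}H$,
for every $y\in B_r$. Averaging in $y$ and using \eqref{E-mean}, we obtain
\[
\osc_{B_r}H\leq C\big(m(4r)-m(r)+r^\alpha\big).
\]
Add these inequalities for $r=4^{-1},\dots,4^{-N}$. Each term on the left is at
least the oscillation on $B_{4^{-N}}$. On the right the terms in $m$ telescope
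and $0\leq m\leq\Lambda$, so the sum is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Suppose first that $F$ is smooth, and let $\phi$ be Yau's solution with
$\int_M\phi=0$. Theorem \ref{T-lap} bounds $|\phi|$ and each $\lambda_i$. Since
$\prod_i\lambda_i=e^F\geq c$, we get $C^{-1}g\leq g_\phi\leq Cg$.

Fix finitely many coordinate balls $B_3$ such that the balls $B_{1/2}$ cover
$M$, and on each a smooth function $\psi$ with $g_{i\bar j}=\psi_{i\bar j}$. On
$B_2$ the function $u=\psi+\phi$ is bounded and satisfies the hypotheses of
Lemma \ref{L-cont}, with $f=e^F\det(g_{i\bar j})$. Hence the coefficients
$u^{i\bar j}$ have a controlled modulus of continuity on $B_1$. For each real
coordinate derivative $D_k$,
\[
u^{i\bar j}u_{i\bar j}=n,\qquad u^{i\bar j}(D_ku)_{i\bar j}=D_k\log f .
\]
By \eqref{E-Lp}, the first equation bounds $u$ in $W^{2,p}(B_{3/4})$, and the
second then bounds $D_ku$ in $W^{2,p}(B_{1/2})$. This proves \eqref{E-main} for
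smooth $F$.

In general, take smooth $F_k\to F$ in $W^{1,p}$. The convergence is uniform, so
after adding constants that tend to zero we may assume $\int_Me^{F_k}=1$. The
corresponding solutions $\phi_k$ satisfy \eqref{E-main} with one constant $C$.
As $W^{3,p}$ embeds compactly in $C^2$, a subsequence converges in $C^2$ and
weakly in $W^{3,p}$. Its limit is a classical solution of \eqref{MA}, has mean
zero, and satisfies \eqref{E-main}.

Finally, if $\phi$ and $\phi'$ are two classical solutions, then
$b^{i\bar j}(\phi-\phi')_{i\bar j}=0$, where
$b^{i\bar j}=\int_0^1g^{i\bar j}_{t\phi+(1-t)\phi'}\,dt$ is continuous and
positive. By the strong maximum principle $\phi-\phi'$ is constant.
\end{proof}

Since $W^{3,p}\subset C^1$, the gradient estimate of \cite{CH} is now a
consequence of \eqref{E-main}. The hypothesis $p>2n$ enters Lemma \ref{L-max}
as the condition $\delta>0$. The argument depends on the integrability of
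$\nabla F$, and it does not give the results of \cite{LWZ,Sey} for right hand
sides that are only H\"older continuous.

\end{document}
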